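\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ker}{Ker}
\title{The permutations produced by sectorial\\ perturbations of self-adjoint matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

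\begin{abstract}
Let $A$ be a self-adjoint $N\times N$ matrix and let $B$ be sectorial with rank $M$. Davies proved, under four genericity hypotheses, that following the eigenvalues of $A+\gam B$ along a curve from $0$ to $\infty$ links their two asymptotic regimes by some permutation. We remove the hypotheses, prove the optimal bound $(2M-1)N-M^2$ on the number of collision points that the curve must avoid, and determine which permutations occur. Along any given ray, rank one perturbations produce exactly the non-crossing permutations, while each rank $M\geq 2$ produces all $N!$. The same dichotomy holds for a single generic pair with $B\geq 0$ if one allows all simple curves.
\end{abstract}

\section{Introduction}

Let $A_\gam=A+\gam B$, where $A$ is a self-adjoint $N\times N$ matrix, $B$ is sectorial with rank $M$, and $\gam$ lies in a sector $S$ on which $iA_\gam$ is dissipative. For large $|\gam|$ there are $M$ eigenvalues that grow linearly, and the others approach the eigenvalues of the truncation of $A$ to $\Ker(B)$. The main theorem of Davies, \cite[Theorem~19]{D}, joins these to the eigenvalues of $A$ as $\gam$ moves along a curve $g$ that avoids a finite set. It assumes the conditions (H2--5) below, gives no bound on the size of the finite set, and does not identify the resulting permutation, although examples in \cite{D} show that this depends on $g$.

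The closest related work known to us concerns rank one perturbations. Ran and Wojtylak \cite{RW1,RW2} construct global eigenvalue curves for rank one perturbations of arbitrary matrices and find their asymptotics, and Dubach and Erd\H{o}s \cite{DE} study these curves for random $A$. For full rank, the monodromy of random $3\times 3$ pencils is examined numerically in \cite{GSZ}. We know of no earlier description of the possible permutations.

Theorem~\ref{general} dispenses with (H2--5). Its main content is that eigenvalues collide at no more than $(2M-1)N-M^2$ points of $S$, a number that is attained for all $M$ and $N$. If $B\geq 0$ the permutations form a coset of a Galois group. For a generic pair of this type all permutations occur, and simple curves suffice if $M\geq 2$; see Theorem~\ref{simple}. If $M=1$, simple curves and rays give exactly the non-crossing permutations, of which there are $\frac{1}{N+1}\binom{2N}{N}$. This is Theorem~\ref{rankone}, a half-plane analogue of a theorem of Martin, Savitt and Singer \cite{MSS} on polynomials.

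Our principal result is Theorem~\ref{rays}. One might expect a straight ray and a fixed rank to allow only exponentially many permutations, as they do for $M=1$. We prove that rank two already produces all $N!$, along any prescribed ray.

\section{The two asymptotic regimes}

We assume throughout that $N\geq 2$, $A=A^*$ and $M\geq 1$, and that $B$ is sectorial: there are $\sigma_1,\sigma_2\in[0,\pi/2)$ such that every non-zero value of $\la Bv,v\ra$ has argument in $[-\sigma_1,\sigma_2]$. We put
\[
S=\{\gam\neq 0:\sigma_1<\arg\gam<\pi-\sigma_2\},\qquad
p(\gam,\lam)=\det(\lam I-A_\gam).
\]
The open half-planes are denoted by $\C_\pm$. If $B\geq 0$ we take $S=\C_+$. By \cite[Lemma~2]{D}, $\la Bv,v\ra=0$ implies $Bv=B^*v=0$. Hence $B=0\oplus B_1$ on $\cK\oplus\cK^\perp$, where $\cK=\Ker(B)$ and $B_1$ is invertible.

Let $\alpha_1\leq\dots\leq\alpha_N$ be the eigenvalues of $A$, let $\delta_1\leq\dots\leq\delta_{N-M}$ be those of its truncation $A^\natural$ to $\cK$, and let $\beta_1,\dots,\beta_M$ be those of $B_1$, in order of non-decreasing modulus. The further hypotheses of \cite{D} are equivalent to the following. We impose them only where stated.
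\begin{description}
\item[(H2)] No eigenvector of $A$ lies in $\cK$.
\item[(H3)] The $\alpha_r$ are distinct.
\item[(H4)] The $\beta_r$ are distinct.
\item[(H5)] The $\delta_r$ are distinct.
\end{description}
The three lemmas in this section are standard; the first is adapted from \cite[Theorem~10]{D}.

\begin{lemma}\label{frozen}
Let $\cH_0$ be the span of the eigenvectors of $A$ that lie in $\cK$. Then $\cH_0$ reduces $A$ and $B$, and $A_\gam=A$ on $\cH_0$. If $\gam\in\pm S$ then the eigenvalues of $A_\gam$ on $\cH_0^\perp$ lie in $\C_\pm$.
\end{lemma}

\begin{proof}
The first statement holds because $B$ and $B^*$ vanish on $\cH_0$. If $A_\gam v=\lam v$ for a unit vector $v$ then $\operatorname{Im}\lam=\operatorname{Im}(\gam\la Bv,v\ra)$. This has the stated sign unless $\la Bv,v\ra=0$, in which case $v\in\cH_0$.
\end{proof}

\begin{lemma}\label{large}
As $|\gam|\to\infty$ the eigenvalues of $A_\gam$ may be listed as $\delta_j+o(1)$, $1\leq j\leq N-M$, and $\gam(\beta_k+o(1))$, $1\leq k\leq M$.
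\end{lemma}

\begin{proof}
One has $\gam^{-M}p(\gam,\lam)\to\det(-B_1)\det(\lam I-A^\natural)$ locally uniformly in $\lam$, and $\gam^{-1}A_\gam\to B$.
\end{proof}

Let $\cF_n$ be the set of rational functions of degree $n\geq 1$ that map $\C_\pm$ into $\C_\pm$ and fix $\infty$.

\begin{lemma}\label{HB}
\begin{enumerate}[(i)]
\item One has $f\in\cF_n$ if and only if $1/f(\lam)=\sum_{j=1}^n e_j^2/(\lam-x_j)$ with $x_1<\dots<x_n$ and $e_j>0$. If $f=p_0/p_1$ with $p_0$ monic of degree $n$, then
\[
\det(\lam I-\diag(x_j)-\gam ee^*)=p_0(\lam)-\gam p_1(\lam).
\]
The zeros and poles of $f$ interlace. It has no critical points on $\R\cup\{\infty\}$ and has $n-1$ in $\C_+$, counted with multiplicity.
\item Let $P$ be monic of degree $n$ with all its zeros in $\C_+$, and let $\omega\in\C_+$. If one writes $P=p_0-\omega p_1$ with real polynomials $p_0,p_1$, then $p_0/p_1\in\cF_n$.
\end{enumerate}
\end{lemma}

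\begin{proof}
The formulae in (i) are the partial fraction expansion of a rational Herglotz function and the determinant of a rank one perturbation. The first shows that $1/f$ has negative derivative between its poles and a simple zero at $\infty$. The $2n-2$ critical points therefore form non-real conjugate pairs. In (ii), $f=p_0/p_1$ fixes $\infty$, and $(f-\omega)/(f-\bar\omega)=P(\lam)/\overline{P(\bar\lam)}$ is a Blaschke product of degree $n$ for $\C_+$.
\end{proof}

\section{The exceptional set}

Let $F$ be the set of $\gam\in S$ at which the number of distinct eigenvalues of $A_\gam$ is less than its maximum over $S$. Under (H3) this is the set $F_1$ of \cite{D}. A $C^1$ curve $g:[0,\infty)\to\C$ is \emph{admissible} if $g(0)=0$, $g'$ does not vanish, $g(t)\in S\setminus F$ for $t>0$ and $|g(t)|\to\infty$. An eigenvalue curve $\lam(t)$ of $A_{g(t)}$ has \emph{end} $j$ if either $j\leq N-M$ and $\lam(t)\to\delta_j$, or $j=N-M+k$ and $\lam(t)/g(t)\to\beta_k$. We put
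\[
\nu=MN-M(M+1)/2 .
\]

Let $q(\gam,\lam)$ be the product of the distinct irreducible factors, monic in $\lam$, of the characteristic polynomial of $A_\gam$ on $\cH_0^\perp$. Let $n$ be its degree in $\lam$, and let $m$ be the number of its roots that are unbounded as $|\gam|\to\infty$. Thus $n\leq N$ and $1\leq m\leq\min(n,M)$. The product of the differences $\lam_r-\lam_s$ of its roots, over all ordered pairs $r\neq s$, is a non-zero polynomial $\Delta_q(\gam)$. We define $\Delta_p$ in the same way, although it may vanish identically. Lemma~\ref{frozen} implies that $F$ is the set of zeros of $\Delta_q$ in $S$.

\begin{lemma}\label{disc}
The degree of $\Delta_q$ is at most $d=2mn-m(m+1)$, and at most $d-(n-m)$ of its zeros lie in $S$.
\end{lemma}

\begin{proof}
Exactly $d$ factors of $\Delta_q$ involve an unbounded root. After dividing each of these by $\gam$, all factors are bounded at $\infty$, by Lemma~\ref{large}. Hence $\deg\Delta_q\leq d$. We count $\infty$ as a zero of order $d-\deg\Delta_q$, so that there are $d$ zeros on the sphere.

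Let $X$ be the compact, possibly disconnected, Riemann surface of $q=0$. The function $\gam$ has degree $n$ on $X$. The function $\lam$ is non-constant on each component by Lemma~\ref{frozen}, and counting its poles shows that it has degree $m$.

Suppose that $\gam$ has ramification index $k$ at a point above $\gam_0$, and let $\zeta$ be a local coordinate at $\gam_0$; we allow $\gam_0=\infty$. This point provides $k(k-1)$ factors of size $O(|\zeta|^{1/k})$, normalized as above if $\gam_0=\infty$. The order of the zero at $\gam_0$ is therefore at least the total ramification $\sum(k-1)$ above $\gam_0$.

Choose a compact convex polygon in $S$ that contains $F$. Its complement $\Omega$ in the sphere is a topological disc containing $-S$. Lemma~\ref{frozen} gives
\[
\gam^{-1}(-S)\subseteq\lam^{-1}(\C_-)\subseteq\gam^{-1}(\Omega).
\]
Each component of $\gam^{-1}(\Omega)$ maps onto $\Omega$, so it contains a component of $\lam^{-1}(\C_-)$. There are at most $m$ of the latter. A connected non-compact surface has Euler characteristic at most $1$, so $\chi(\gam^{-1}(\Omega))\leq m$. By the Riemann--Hurwitz formula the total ramification above $\Omega$ is $n-\chi(\gam^{-1}(\Omega))\geq n-m$. Thus at least $n-m$ of the $d$ zeros lie in $\Omega$, which is disjoint from $F$.
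\end{proof}

\begin{lemma}\label{generic}
Let $B$ be normal and satisfy (H4). Then $\Delta_p$ has degree $2\nu$ and only simple zeros for a dense open set of self-adjoint $A$.
\end{lemma}

\begin{proof}
As above, $\deg\Delta_p\leq 2\nu$. The stated property is the non-vanishing of a resultant, which is a polynomial in the entries of $A$, so one example suffices. Write $B=\diag(b_j)$. Choose distinct real $a_j$ such that the $\nu$ numbers $\gam_{jk}=(a_k-a_j)/(b_j-b_k)$, where $j<k$ and $b_j\neq b_k$, are distinct. Let $A$ have diagonal entries $a_j$ and all other entries $\eps$. As $\eps\to0$,
\[
\eps^{-2}p(\gam_{jk}+\eps x,\,a_j+b_j\gam_{jk}+\eps y)\to C\{(y-b_jx)(y-b_kx)-1\}
\]
with $C\neq0$, and the other $N-2$ eigenvalues remain separated. Hence $\eps^{-2}\Delta_p(\gam_{jk}+\eps x)$ converges to a non-zero multiple of $(b_j-b_k)^2x^2+4$. For small $\eps$ there are therefore two distinct zeros near each $\gam_{jk}$.
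\end{proof}

Part (ii) of the next theorem only needs classical perturbation theory; see \cite[Chapter~II]{K}.

\begin{theorem}\label{general}
Let $A$ be self-adjoint and let $B$ be sectorial with rank $M$.
\begin{enumerate}[(i)]
\item One has $\#F\leq(2M-1)N-M^2$, and $\#F\leq\nu$ if $B\geq0$. For all $1\leq M\leq N$ both bounds are attained by pairs satisfying (H2--5).
\item If $g$ is admissible, the eigenvalues of $A_{g(t)}$, with their multiplicities, form $C^1$ curves $\lam_1,\dots,\lam_N$ on $[0,\infty)$ with $\lam_r(0)=\alpha_r$. There is a permutation $\tau$ such that $\lam_r$ has end $\tau(r)$. Each curve is either a real constant or lies in $\C_+$ for all $t>0$. In the second case $\lam_r'$ never vanishes, provided $g$ avoids a further finite subset of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Lemma~\ref{disc} gives $\#F\leq(2m-1)n-m^2$. If $B\geq0$ then $\Delta_q$ is real, so $\#F\leq d/2$. Both expressions are strictly increasing in $n$, and non-decreasing in $m$ for integers $m\leq n$. The bounds follow.

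For fixed $B$, each of (H2), (H3) and (H5) holds for a dense open set of $A$. If $B\geq0$ then $\Delta_p$ does not change sign on $\R$, so it has no simple real zeros, and Lemma~\ref{generic} gives pairs with $\#F=\nu$. The other bound is attained in Example~\ref{sharp}.

(ii) The subspace $\cH_0$ contributes the constant curves. The remaining eigenvalues are roots of $q$. On $S\setminus F$ they are locally analytic, have constant multiplicities and lie in $\C_+$. For large $|\gam|$ they are given by Puiseux series, so Lemma~\ref{large} provides $\tau$.

Since $A=A^*$, every eigenvalue is within $|\gam|\,\|B\|$ of some $\alpha_r$. Its Puiseux series at $0$ is therefore $\alpha_r+c\gam$ plus higher powers, and $\lam_r$ is $C^1$ up to $t=0$. Choose unit eigenvectors $v_t\in\cH_0^\perp$ for $\lam_r(t)$ that converge to $v$ along a sequence $t\to0$. Then $Av=\alpha_rv$ and
\[
g(t)\la Bv_t,v\ra=(\lam_r(t)-\alpha_r)\la v_t,v\ra,
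\]
so $c=\la Bv,v\ra\neq0$. Finally, $d\lam/d\gam$ has finitely many zeros on $X$, because $\lam$ is non-constant on each component.
\end{proof}

\begin{example}\label{sharp}
Put $k=N-M+1$. Apply Lemma~\ref{HB} with $P=(\lam-i)^k$ and $\omega=i$ to obtain $p_0$, $p_1$, $A_1=\diag(x_j)$ and $e$. Put $\gam_0=\rme^{i\pi/4}$ and $b(L)=(L+i)/\gam_0$. The number $\lam=-L+\gam b(L)$ is an eigenvalue of $A_1+\gam ee^*$ if and only if
\[
p_0(\lam)=\gam_0\frac{\lam+L}{L+i}\,p_1(\lam).
\]
As $L\to+\infty$ the $k$ roots converge to those of $p_0-\gam_0p_1$, which lie in $\C_+$. Fix a large $L$. The $k$ corresponding values $\gam=(\lam+L)/b(L)$ are close to $\gam_0$ and satisfy $\arg\gam>-\arg b(L)$.

Choose distinct $L_1,\dots,L_{M-1}$ very close to $L$ and put
\[
A=A_1\oplus\diag(-L_j),\qquad B=ee^*\oplus\diag(b(L_j)).
\]
Then $B$ is normal and satisfies (H4). It is sectorial with $\sigma_2=0$ and $\sigma_1=\max_j(-\arg b(L_j))<\pi/4$, or $\sigma_1=0$ if $M=1$. We count zeros of $\Delta_p$ in $S$ with multiplicity. The first block gives $k-1$ at $\gam=i$. Its collisions with each scalar block give $2k$, and each pair of scalar blocks gives $2$ at $\gam_0$. The total is
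\[
k-1+2k(M-1)+(M-1)(M-2)=(2M-1)N-M^2.
\]
By Lemma~\ref{generic}, a small change in $A$ makes these zeros distinct and ensures (H2--5). They remain in the open set $S$.
\end{example}

Under (H3--5) the permutation $\tau$ is unique, and we denote it by $\tau_g$. Up to the numbering of the ends, it is the inverse of the permutation in \cite[Theorem~19]{D}. The same definition applies to any path from $0$ to $\infty$ in $\C$ along which the eigenvalues are simple.

\section{Positive perturbations}

In this section $B\geq0$. Under (H3), let $G\subseteq\Sym_N$ be the Galois group of $p$ over $\C(\gam)$, acting on the germs $\lam_r(\gam)$ for which $\lam_r(0)=\alpha_r$. Equivalently, $G$ is their monodromy group in the whole plane. Permutations are composed from right to left.

\begin{theorem}\label{galois}
If $B\geq0$ and (H3--5) hold, then the permutations $\tau_g$ of the admissible curves form a coset $\tau_0G$.
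\end{theorem}

\begin{proof}
By Rellich's theorem \cite[Section~II.6]{K} the eigenvalues are analytic near every real $\gam$. Hence $G$ is generated by loops at $0$ in $(\C_+\setminus F)\cup\{0\}$ and their complex conjugates. Conjugate loops induce the same permutation, since $\overline{\lam_r(\bar\gam)}=\lam_r(\gam)$ near $0$. The upper loops therefore give all of $G$.

For large $|\gam|$ the eigenvalues are single-valued functions labelled by their ends. Joining two admissible curves in that region shows that their permutations differ by an element of $G$. Conversely, an upper loop followed by an admissible curve can be smoothed to an admissible curve.
\end{proof}

A \emph{Hurwitz move} replaces two adjacent terms $s,s'$ of a sequence of transpositions by $s',s'ss'$. We use the following theorem of Kluitmann \cite[Theorem~1]{Kl}.

\begin{proposition}\label{kluitmann}
Two sequences of transpositions that have the same length and product, and that each generate $\Sym_N$, are related by Hurwitz moves and their inverses.
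\end{proposition}

Let $\ell(\tau)$ be the least number of transpositions with product $\tau$; it equals $N$ minus the number of cycles of $\tau$. Recall that a transitive group generated by transpositions is $\Sym_N$. For every $B\geq 0$ satisfying (H4), the hypothesis of the next theorem holds for a dense open set of $A$, by Lemma~\ref{generic}.

\begin{theorem}\label{simple}
Suppose that $B\geq0$ and $\#F=\nu$. Then (H2--5) hold and every $\tau\in\Sym_N$ equals $\tau_g$ for some admissible $g$. If $M\geq2$ one can choose $g$ to be simple.
\end{theorem}

\begin{proof}
Equality in Theorem~\ref{general}(i) forces $n=N$. Thus (H2) holds, $q=p$, and $\Delta_p$ has $2\nu$ simple non-real zeros. Now $\Delta_p(0)\neq0$ gives (H3), and $\deg\Delta_p=2\nu$ gives (H4) and (H5). If $p$ were a product of two non-constant factors, their resultant would be unbounded in $\gam$ by Lemma~\ref{large}, and its square would divide $\Delta_p$. Hence $p$ is irreducible and $G$ is transitive. The monodromy around a simple zero of $\Delta_p$ is a transposition, so $G=\Sym_N$ and Theorem~\ref{galois} applies.

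The eigenvalues keep their order for real $\gam$, so the positive real axis gives the identity permutation. Let $w$ be the permutation given by the negative real axis.

Fix $\theta\in(0,\pi)$ and $0\leq k\leq\nu$. Take points $\zeta_1,\dots,\zeta_\nu\in\C_+$ of modulus $1$ with increasing arguments, the first $k$ arguments being less than $\theta$ and the rest greater. Let $\Phi$ be a compactly supported diffeomorphism of $\C_+$ that maps these points onto $F$. Let $s_j$ be the transposition obtained by going out along $\Phi([0,\zeta_j])$, circling its end point and returning. The $s_j$ generate $\Sym_N$. The curve
\begin{equation}\label{gPhi}
g(t)=\Phi(t\rme^{i\theta})
\end{equation}
is simple and admissible. Deforming it, and the negative axis, onto the positive axis yields
\[
\tau_g=s_1\cdots s_k,\qquad w=s_1\cdots s_\nu .
\]
Composing $\Phi$ with a half twist that exchanges $\zeta_j$ and $\zeta_{j+1}$ performs a Hurwitz move or its inverse. By Proposition~\ref{kluitmann}, every sequence of $\nu$ transpositions that generates $\Sym_N$ and has product $w$ arises from some $\Phi$. It remains to find such a sequence in which an initial segment has product $\tau$.

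Suppose that the group generated by $\tau$ and $w$ has $h$ orbits. Write down a shortest factorization of $\tau$ followed by one of $\tau^{-1}w$; each has at most $N-h$ terms. Append $h-1$ pairs $s,s$ that link the orbits. The sequence now generates $\Sym_N$, has product $w$, and has length at most $2N-2$. Its length has the same parity as $\nu$. If $M\geq2$ then $\nu\geq2N-3$, so the length is at most $\nu$, and appending further pairs makes it equal to $\nu$.
\end{proof}

\section{Rank one perturbations}

In this section $w$ is the cycle $r\mapsto r-1 \pmod N$. A permutation $\tau$ is \emph{non-crossing} if $\ell(\tau)+\ell(\tau^{-1}w)=N-1$. Taking cycles identifies these permutations with the non-crossing partitions of $\{1,\dots,N\}$, so their number is $\frac1{N+1}\binom{2N}{N}$; see \cite{B}.

\begin{theorem}\label{rankone}
Let $M=1$.
\begin{enumerate}[(i)]
\item If (H2) holds and $g$ is simple and admissible, then $\tau_g$ is non-crossing.
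\item If $B\geq0$ and $\#F=N-1$, every non-crossing permutation arises from a simple admissible curve.
\item Given $\theta\in(0,\pi)$, every non-crossing permutation arises from the ray $g(t)=t\rme^{i\theta}$ for some pair with $B\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) One has $B=\rme^{i\phi}ee^*$ with $\rme^{i\phi}S\subseteq\C_+$, so after rotating $g$ we may assume that $B\geq0$. By (H2) the pair is unitarily equivalent to one in Lemma~\ref{HB}(i). Thus (H3--5) hold and the eigenvalues solve $f(\lam)=\gam$. By interlacing, the positive and negative real axes give the identity and $w$.

The curve $g$ divides $\C_+$ into two Jordan domains, whose boundaries have monodromies $\tau_g$ and $\tau_g^{-1}w$. Each is a product of as many transpositions as $f$ has critical points above the domain concerned. Hence $\ell(\tau_g)+\ell(\tau_g^{-1}w)\leq N-1$. Equality follows from $\ell(w)=N-1$.

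(ii) Shortest factorizations of $\tau$ and $\tau^{-1}w$ together have $N-1=\nu$ terms, and generate $\Sym_N$ because $w$ is an $N$-cycle. The proof of Theorem~\ref{simple} gives a curve (\ref{gPhi}) with $\tau_g=\tau$.

(iii) Take $f$ and $\Phi$ from (ii), and extend $\Phi$ to the sphere by reflection. By the measurable Riemann mapping theorem \cite[Chapter~V]{A}, $\Phi^{-1}\circ f=\tilde f\circ\Psi$, where $\tilde f$ is rational and $\Psi$ is a quasiconformal homeomorphism fixing $0$, $1$ and $\infty$. By uniqueness $\Psi$ commutes with conjugation. It is therefore increasing on $\R$ and preserves $\C_\pm$, so $\tilde f\in\cF_N$. Since $\Psi$ carries the solutions of $f=g(t)$ to those of $\tilde f=t\rme^{i\theta}$, the pair associated with $\tilde f$ has the required permutation.
\end{proof}

\section{Polynomials and rational functions}

This section constructs a local model for rank two perturbations. We call a polynomial $a$ of degree $k\geq1$ \emph{good} if $a(z)\in\C_+$ whenever $a'(z)=0$. The set $\{z:a(z)\in-i[0,\infty)\}$ then consists of $k$ disjoint arcs, or \emph{tails}, one from each zero to $\infty$. Their limiting directions are the $k$ directions in which the leading term of $a$ lies in $-i(0,\infty)$. These directions put a cyclic order on the zeros.

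The idea of altering such a pattern by adding a distant zero is used in \cite[Section~3]{MSS}.

\begin{lemma}\label{addzero}
Let $a$ be good, and let the unit complex number $\zeta$ bisect a gap between consecutive tail directions. For small $\eps>0$ the polynomial $\tilde a(z)=a(z)(1-\eps z/\zeta)$ is good, and its cyclic order is obtained by inserting the zero $\zeta/\eps$ in that gap.
\end{lemma}

\begin{proof}
If $a$ has leading term $lz^k$ then $l\zeta^k\in i(0,\infty)$. As $\eps\to0$ one has $\tilde a\to a$ and $\eps^k\tilde a(\zeta x/\eps)\to l\zeta^kx^k(1-x)$. Thus $k-1$ critical values approach those of $a$. The last comes from $x$ near $k/(k+1)$, and also lies in $\C_+$.

Fix a circle $|z|=K$ enclosing the zeros of $a$. If $K$ is large then $\arg a$ has positive derivative along it, the tails cross it near their limiting directions, and $a(s\zeta)\in\C_+$ for $s\geq K$. For small $\eps$ the tails of $\tilde a$ meet the circle in exactly $k$ points. The tail of each old zero must cross the circle, so it does so once, and by continuity it does so near the former crossing. The new tail stays outside.

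On the segment $[K\zeta,\zeta/\eps)$ one has $\tilde a\in\C_+$. This segment followed by the new tail is therefore an arc from the circle to $\infty$ that avoids the other tails. Disjoint arcs outside the circle reach $\infty$ in the cyclic order in which they leave the circle.
\end{proof}

We call a rational function $R$ of degree $k$ \emph{regular} if it has no critical value on $\R\cup\{\infty\}$. As $s$ increases from $-\infty$ to $+\infty$, the solutions of $R(z)=s$ then trace $k$ \emph{paths} on the sphere. Each goes from a pole to a pole, so the paths permute the poles. This permutation is stable under small changes of $R$ that preserve its degree.

\begin{lemma}\label{addpole}
Let $R$ be regular, with $R(z)=c+c'/z+O(z^{-2})$ at $\infty$, and let $h$ be a M\"obius map with $h(0)=0$. If $c\in\R$, assume that $c'h'(0)\notin\R$. For small $\eps>0$ the function $\tilde R(z)=R(z)+h(\eps z)$ is regular and has one new pole $z_*=h^{-1}(\infty)/\eps$.
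\begin{enumerate}[(i)]
\item If $c\notin\R$, the old poles are permuted as before and $z_*$ is fixed.
\item If $c\in\R$ and the path of $R$ through $\infty$ goes from $z'$ to $z''$, then $\tilde R$ has paths from $z'$ to $z_*$ and from $z_*$ to $z''$. The other paths keep their end points.
\item If $c+h(\infty)$ is real and less than $\operatorname{Re}c$, the path of $\tilde R$ that leaves $z_*$ passes through $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\deg R$. If $c\notin\R$ put $\Gamma=\R\cup\{\infty\}$. If $c\in\R$, take a small closed disc $D$ centred at $c$ that contains neither $c+h(\infty)$ nor a critical value of $R$. In this case form $\Gamma$ from $\R\cup\{\infty\}$ by replacing the diameter of $D$ by its upper semicircle.

For $s\in\Gamma$ the $k$ solutions of $R=s$ are simple and uniformly bounded, so $k$ solutions of $\tilde R=s$ converge to them. Also $\tilde R(x/\eps)\to c+h(x)$ on the sphere away from $x=0$. This gives one \emph{outer} solution, for which $\eps z\to h^{-1}(s-c)\neq0$. The convergence is uniform on $\Gamma$, and there are no other solutions. Continuation along $\Gamma$ thus permutes the old poles as before and fixes $z_*$. This proves (i). It also proves (iii), because $\infty$ is the outer solution at $s=c+h(\infty)$, and $\Gamma$ agrees with $\R$ up to that point.

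Now let $c\in\R$. Of the $2k$ critical points of $\tilde R$, all but two converge to those of $R$. Since
\[
\eps^{-1/2}\{\tilde R(\eps^{-1/2}x)-c\}\to c'/x+h'(0)x,
\]
the other two have critical values $c\pm2(\eps c'h'(0))^{1/2}+o(\eps^{1/2})$. Hence $\tilde R$ is regular, and exactly one simple critical point has its value between $\R$ and $\Gamma$. The $k-1$ bounded branches of $R^{-1}$ on $D$ persist as analytic branches of $\tilde R^{-1}$. The transposition at this critical value must therefore exchange the solution coming from $z'$ with the outer solution. This proves (ii).
\end{proof}

Fix $n\geq1$ and $l\neq0$, and let $U$ be the set of good polynomials with leading term $lz^n$. Number their common tail directions $1,\dots,n$ anticlockwise. Let $z_j(a)$ be the zero whose tail has direction $j$, and put $z_{n+1}(a)=\infty$. Each $z_j$ is continuous on $U$, because the distant parts of the tails stay in disjoint sectors, locally uniformly in $a$. The set $U$ is path connected: the polynomials
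\[
s^n\{a(z/s)-i\}+i,\qquad 0\leq s\leq1,
\]
lie in $U$ and join $lz^n+i$ to $a$.

\begin{proposition}\label{model}
For every $\psi\in\Sym_{n+1}$ there are $a\in U$ and a polynomial $b$ of degree less than $n$ such that $R(z)=z+b(z)/a(z)$ is regular of degree $n+1$ and has a path from $z_j(a)$ to $z_{\psi(j)}(a)$ for every $j$.
\end{proposition}

\begin{proof}
Write $\psi$ as a product of disjoint cycles, including fixed points, with $n+1$ as the last symbol. Let $j_1,\dots,j_{n+1}$ be the symbols in the order written, and obtain $\psi_k$ by deleting those after $j_k$. For $1\leq k\leq n$ put $c_k=-k$ if $j_k$ and $j_{k+1}$ lie in the same cycle, and $c_k=-k+i$ otherwise.

For $1\leq k\leq n$ we construct a good polynomial $a_k$ of degree $k$, with zeros labelled $j_1,\dots,j_k$, and a regular function $R_k$ with exactly these poles, such that:
\begin{enumerate}[(a)]
\item the cyclic order of the zeros is that of their labels;
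\item the paths of $R_k$ induce $\psi_k$;
\item $R_k(\infty)=c_k$, and if $c_k$ is real then the path leaving the pole $j_k$ passes through $\infty$.
\end{enumerate}
Start with $a_1=z$ and $R_1=c_1+1/z$. A small change in one residue of $R_k$ preserves (b) and (c), so the condition on $c'$ in Lemma~\ref{addpole} can always be arranged. If $k<n$, let $\zeta$ bisect the gap in which the label $j_{k+1}$ belongs. Apply Lemmas~\ref{addzero} and~\ref{addpole} with the same small $\eps$ and with
\[
h(x)=(c_{k+1}-c_k)\frac{x}{x-\zeta}.
\]
The new zero and the new pole both equal $\zeta/\eps$. Giving this point the label $j_{k+1}$, we obtain (a)--(c) for $k+1$.

By (a), a substitution $z\mapsto\mu z$ puts $a_n$ in $U$ and makes $z_j(a_n)$ the zero labelled $j$. Apply Lemma~\ref{addpole} once more, with $h(x)=x$. The function $R_n(z)+\eps z$ is regular and induces $\psi$. Divide it by $\eps$, and translate $z$ to remove the constant term at $\infty$. The translation changes neither the leading term of $a_n$ nor its tail directions.
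\end{proof}

\section{The main theorem for rays}

We fix $\theta\in(0,\pi)$ and put $\omega=\rme^{i\theta}$, $\kappa=\sin\theta$ and $g(t)=t\omega$. A pair $(A,B)$ \emph{realizes} $\tau$ if (H2--5) hold, the $|\beta_k|$ are distinct, $g$ is admissible and $\tau_g=\tau$.

\begin{lemma}\label{raise}
If $\tau$ is realized with rank $M<N$, then it is realized with rank $M+1$.
\end{lemma}

\begin{proof}
Let $v\in\cK$ be a unit eigenvector of $A^\natural$ for $\delta_{N-M}$, and put $B'=B+\eps vv^*$, where $0\leq\eps\leq|\beta_1|/2$. This has the same sectorial constants as $B$. For $\eps>0$ it has rank $M+1$ and (H2--5) hold. The end $N-M$ now belongs to the eigenvalue $\eps$ of $B'$, and the other ends keep their meanings.

Use a basis of eigenvectors of $A^\natural$ and of $B_1$, the latter multiplied by $t^{-1/2}$. For $t\geq1$ the Gershgorin discs of $A+t\omega B'$ lie in discs of radius $O(t^{-1/2})$ about
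\[
\delta_1,\ \dots,\ \delta_{N-M-1},\ \delta_{N-M}+\eps t\omega
\]
and of radius $O(t^{1/2})$ about the $t\omega\beta_k$. Since $|x+\eps t\omega|\geq\kappa|x|$ for real $x$, these discs are disjoint for all $t\geq t_0$, where $t_0$ does not depend on $\eps$. Each then contains one eigenvalue and determines its end. On $[0,t_0]$ the eigenvalue curves converge uniformly to those of $(A,B)$ as $\eps\to0$. Hence $(A,B')$ realizes $\tau$ for small $\eps>0$.
\end{proof}

In the following construction a rank one perturbation gathers $N-1$ eigenvalues into a small cluster at $t=1$. The last eigenvalue passes rapidly through the cluster and rearranges it according to Proposition~\ref{model}.

\begin{theorem}\label{rays}
Let $0<\theta<\pi$ and $2\leq M\leq N$. Every $\tau\in\Sym_N$ is realized along the ray $g(t)=t\rme^{i\theta}$ by a self-adjoint matrix $A$ and a sectorial matrix $B$ of rank $M$.
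\end{theorem}

\begin{proof}
By Lemma~\ref{raise} we may take $M=2$. Put $n=N-1$. Write $(\lam-i)^n=p_0^0-\omega p_1^0$ with real polynomials, and put $l=1/(\omega p_1^0(i))$; the denominator is non-zero by Lemma~\ref{HB}. For each $\psi\in\Sym_N$ choose $a$, $b$ and $R$ as in Proposition~\ref{model}. Let $U_0$ be a compact connected subset of $U$ containing these $N!$ polynomials $a$.

\emph{Step 1: the cluster.} For $a\in U_0$ and small $\rho>0$ apply Lemma~\ref{HB} to
\[
P(\lam)=l^{-1}\rho^na((\lam-i)/\rho).
\]
We obtain $f=p_0/p_1$, $A_1=\diag(x_j)$ and $e$. These are continuous in $(a,\rho)$ up to $\rho=0$, where $P=(\lam-i)^n$. The matrix $T(t)=A_1+t\omega ee^*$ has characteristic polynomial $P_t=p_0-t\omega p_1$, and $P_1=P$. As $\rho\to0$,
\[
\rho^{-n}\left(\frac{f(i+\rho z)}{\omega}-1\right)=\frac{a(z)}{l\omega p_1(i+\rho z)}\to a(z),
\]
uniformly for $a\in U_0$ and bounded $z$. For small $\rho$ the critical points of $a$ therefore account for all $n-1$ critical points of $f$ in $\C_+$. At these points $f/\omega$ is not real, because $a$ is good. Thus $f$ has no critical value on the closed ray $\omega[0,\infty]$.

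It follows that $T(t)$ has simple eigenvalues $\mu_j(t)$ for all $t\geq0$, which we label so that $\mu_j(1)=i+\rho z_j(a)$. For fixed $\rho$, the position of $\mu_j(0)$ among $x_1,\dots,x_n$ and the end of $\mu_j$ are locally constant in $a$. They are therefore the same for all $a\in U_0$.

\emph{Step 2: the coupling.} For $u\in\C^n$ put
\[
Q_t(\lam)=u^*\adj(\lam I-T(t))(u+t\kappa e)
=-\det\begin{pmatrix}\lam I-T(t)&u+t\kappa e\\ u^*&0\end{pmatrix}.
\]
This has degree less than $n$ in $\lam$. It is affine in $t$, because the coefficient of $t$ in the last matrix has rank one. The map $u\mapsto Q_1$ vanishes at $u=0$, and its derivative there is
\[
u\mapsto\kappa u^*\adj(\lam I-A_1)e=\kappa\sum_j\bar u_je_j\prod_{k\neq j}(\lam-x_k).
\]
This is a real-linear bijection onto the complex polynomials of degree less than $n$, even when $\rho=0$.

Now let $a$, $b$ and $R$ belong to $\psi$. The coefficients of $\rho^{n+1}b((\lam-i)/\rho)$ are $O(\rho^2)$. For small $\rho$ the implicit function theorem thus provides $u$ such that $Q_1(\lam)=-l^{-1}\rho^{n+1}b((\lam-i)/\rho)$. With $\lam=i+\rho z$ this gives
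\begin{equation}\label{inner}
(\lam-i-s)P_1(\lam)-Q_1(\lam)=P_1(\lam)\{\rho R(z)-s\}.
\end{equation}
Fix one $\rho$ for which Steps 1 and 2 work for every $\psi$. We also take it so small that $i+\rho z\in\C_+$ at all zeros of these finitely many functions $R$.

\emph{Step 3: the matrices.} Let $L$ be real and large in modulus, with $L>0$ if $\theta\leq\pi/2$ and $L<0$ otherwise. Put
\[
A=\begin{pmatrix}A_1&u\\ u^*&-L\end{pmatrix},\qquad
B=\begin{pmatrix}ee^*&\bar\omega\kappa e\\ 0&\bar\omega(L+i)\end{pmatrix}.
\]
If $v=(x,y)\in\C^n\oplus\C$ and $\xi=e^*x$, then
\[
\la Bv,v\ra=|\xi|^2+\bar\omega\kappa y\bar\xi+\bar\omega(L+i)|y|^2 .
\]
Since $L\cos\theta\geq0$, both $\operatorname{Re}\la Bv,v\ra$ and $\operatorname{Im}(\omega\la Bv,v\ra)$ are at least $\frac\kappa2(|\xi|^2+|y|^2)$. The arguments of the non-zero values therefore lie in a compact subinterval of $(-\pi/2,\pi/2)\cap(-\theta,\pi-\theta)$. Hence $B$ is sectorial with $\omega\in S$.

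The kernel of $B$ is $e^\perp\oplus0$, so $B$ has rank $2$ and the $\delta_j$ are those of the pair $(A_1,ee^*)$. Also $\beta_1=\|e\|^2$ and $\beta_2=\bar\omega(L+i)$. Thus (H4) and (H5) hold and $|\beta_1|<|\beta_2|$. Finally,
\begin{equation}\label{char}
p(t\omega,\lam)=(\lam-y_t)P_t(\lam)-Q_t(\lam),\qquad y_t=L(t-1)+it .
\end{equation}
By (\ref{inner}) and the choice of $\rho$ there is no real eigenvalue at $t=1$, so (H2) holds.

\emph{Step 4: away from $t=1$.} One curve $\mu_j$ diverges and the others have distinct limits. Hence there is $r>0$ such that $|\mu_j(t)-\mu_k(t)|\geq3r$ for all $j\neq k$ and $t\geq0$. Let $D_j(t)$ be the disc with centre $\mu_j(t)$ and radius $r$. On its boundary every factor $\lam-\mu_k(t)$ of $P_t$ has modulus at least $r$, and $n-1$ of the $\mu_k$ are bounded. Therefore
\[
|\lam|\leq C(1+t),\qquad |P_t(\lam)|\geq C^{-1}(1+|\lam|)^{n-1},\qquad
\left|\frac{Q_t(\lam)}{P_t(\lam)}\right|\leq C(1+t)
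\]
on that boundary, with $C$ independent of $t$ and $L$.

If $|L|\geq K$ and $|L(t-1)|\geq K$, then
\[
|y_t|\geq K\max(1,|t-1|)\geq K(1+t)/3 .
\]
For $K>6C$, Rouch\'e's theorem applied to (\ref{char}) shows that each $D_j(t)$ contains exactly one eigenvalue of $A_{t\omega}$. We say that it has \emph{type} $j$, and that the one remaining eigenvalue has type $N$. On both intervals where $|L(t-1)|\geq K$, the eigenvalues are simple and keep their types.

\emph{Step 5: near $t=1$.} Put $t=1+s/L$ with $|s|\leq K$. As $|L|\to\infty$, the polynomial (\ref{char}) converges to (\ref{inner}), uniformly in $s$. The zeros of the limit are simple. They are the points $i+\rho z$ with $R(z)=s/\rho$, so they follow the paths of $R$.

Fix $K$ so large that the path leaving each finite pole $z_j(a)$ is within $r/(2\rho)$ of it at $s=-K$, and likewise for the path arriving there at $s=K$. Then take $|L|$ large. The eigenvalues are simple for $|s|\leq K$, and the one with type $j$ at $s=-K$ has type $\psi(j)$ at $s=K$. In particular (H3) holds and the ray is admissible. As $t$ increases through this interval, the types are permuted by $\psi$ if $L>0$ and by $\psi^{-1}$ if $L<0$.

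\emph{Step 6: the permutation.} At $t=0$ the eigenvalues of types $j\leq n$ have the same order as the $\mu_j(0)$. Taking traces shows that the eigenvalue of type $N$ is $-L+O(1)$. By Step 1, type $j$ therefore starts at $\alpha_{\phi_0(j)}$, where $\phi_0\in\Sym_N$ does not depend on $\psi$.

As $t\to\infty$, the eigenvalue of type $j\leq n$ stays within $r$ of $\mu_j(t)$, so it has the same end as $\mu_j$. Type $N$ has the remaining end $N$. Thus type $j$ has end $\phi_\infty(j)$, where $\phi_\infty$ is also independent of $\psi$. We conclude that
\[
\tau_g=\phi_\infty\,\psi^{\pm1}\phi_0^{-1},
\]
the sign depending only on $\theta$. As $\psi$ ranges over $\Sym_N$, so does $\tau_g$.
\end{proof}

\begin{remark}
By Theorem~\ref{rankone}, the condition $M\geq2$ is necessary whenever $N\geq3$. The matrix $B$ constructed above is not self-adjoint. For $B\geq0$, Theorem~\ref{simple} obtains every permutation with rank two by using simple curves. We have not determined the least rank that suffices if one requires both $B\geq0$ and a straight ray.
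\end{remark}

\end{document}
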